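\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\intt}{\int_{\T^d}}
\newcommand{\into}{\int_\Omega}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\calE}{\mathcal E}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
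\newcommand{\calS}{\mathcal S}
\newcommand{\calW}{\mathcal W}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{(#1)}}

\begin{document}

\title[Lagrangian solutions to the ionic Vlasov--Poisson system]
{A direct construction of Lagrangian solutions to the ionic Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi, Koo and Song that the ionic
Vlasov--Poisson system on $\T^d$, $d\ge2$, has a global Lagrangian and
renormalized solution for every nonzero, nonnegative datum in $L^q$, $q>1$,
with finite mass and kinetic energy. We first show that the Poisson--Boltzmann
equation turns weak $L^p$ convergence of densities into strong $L^2$
convergence of fields. The solution is then obtained as a limit of the laws of
approximate characteristics, without velocity averaging, commutator estimates
or a superposition principle.
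\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the ionic Vlasov--Poisson (IVP) system
\begin{equation}\label{iVP}
\begin{cases}
\p_tf_t+v\cdot\nabla_xf_t+E_t\cdot\nabla_vf_t=0
   &\text{in }(0,\infty)\times\T^d\times\R^d,\\
\rho_t=\int_{\R^d}f_t\dd v,\qquad E_t=-\nabla\Phi[\rho_t]
   &\text{in }(0,\infty)\times\T^d,
\end{cases}
\end{equation}
in which the potential $\Phi=\Phi[\rho]$ is determined by the Poisson--Boltzmann
equation
\begin{equation}\label{eq:pb}
-\Delta\Phi=\rho-e^{\Phi}\qquad\text{in }\T^d .
\end{equation}
Here $d\ge2$ and $\T^d=\R^d/\mathbb Z^d$. The unknown $f_t$ is the density of
ions on the phase space $\Omega:=\T^d\times\R^d$, whose points we write as
$z=(x,v)$. The electrons are in thermal equilibrium and have density $e^\Phi$.

Weak solutions in $\R^3$ go back to F.~Bouchut \cite{Bou}. For bounded data
with enough decay in velocity, M.~Griffin-Pickering and M.~Iacobelli \cite{GPI}
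proved global well-posedness on $\T^2$ and $\T^3$, using a splitting of the
potential due to D.~Han-Kwan and M.~Iacobelli \cite{HKI}. For rougher data the
product $E_tf_t$ need not be locally integrable. In the classical
Vlasov--Poisson system, this difficulty led to the renormalized solutions of
R.~J.~DiPerna and P.-L.~Lions \cite{DL88}, and later to the Lagrangian
solutions of L.~Ambrosio, M.~Colombo and A.~Figalli \cite{ACF17} and of
A.~Bohun, F.~Bouchut and G.~Crippa \cite{BBC}.

Y.-P.~Choi, D.~Koo and S.~Song \cite{CKS} constructed such solutions for IVP.
Our purpose is to give simpler proofs of both of their theorems. The first
treats \eqref{eq:pb} for densities in
\[
L^p_+(\T^d):=\{\rho\in L^p(\T^d):\ \rho\ge0,\ \|\rho\|_{L^1}>0\},
\qquad 1<p<\infty .
\]
A solution of \eqref{eq:pb} always means a distributional solution with
$\Phi\in W^{1,2}$ and $e^\Phi\in L^1$. Let $G\in L^1(\T^d)$ be the mean-zero
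solution of $-\Delta G=\delta_0-1$, and let $p'=p/(p-1)$.

\begin{theorem}[The Poisson--Boltzmann equation]\label{thm:pb}
Let $\rho\in L^p_+(\T^d)$, and put
\[
m:=\|\rho\|_{L^1},\qquad M:=\|\rho\|_{L^p},\qquad
c_\rho:=\frac m2\Big(\frac m{2M}\Big)^{p'}e^{-m\|G\|_{L^1}},\qquad
K_\rho:=m+\frac1{c_\rho}.
\]
Equation \eqref{eq:pb} has exactly one solution $\Phi[\rho]$. We have
$\|e^{\Phi[\rho]}\|_{L^1}=m$ and
\begin{equation}\label{eq:Lr}
\|e^{\Phi[\rho]}\|_{L^r}\le\|\rho\|_{L^r}\qquad(1\le r\le p),
\end{equation}
together with the following statements.
\begin{enumerate}[(i)]
\item \textbf{$W^{1,2}$ bound.}
$\|\Phi[\rho]\|_{W^{1,2}}^2\le 2p'MK_\rho+4K_\rho^2$.
\item \textbf{Weak-to-strong stability.} If $\rho_n\in L^p_+$ and
$\rho_n\weakto\rho$ in $L^p$, then $\Phi[\rho_n]\to\Phi[\rho]$ strongly in
$W^{1,2}$ and in every $L^r$, $r<\infty$. Also
$e^{\Phi[\rho_n]}\to e^{\Phi[\rho]}$ weakly in $L^p$ and strongly in $L^r$ for
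$1\le r<p$.
\item \textbf{Lower bound.} $e^{\Phi[\rho]}\ge c_\rho$ a.e., and
$\|\Phi[\rho]\|_{L^r}\le rK_\rho$ for $1\le r<\infty$.
\item \textbf{Quantitative stability.} For $\rho_1,\rho_2\in L^p_+$ and
$1\le r<\infty$,
\[
\|\nabla\Phi[\rho_1]-\nabla\Phi[\rho_2]\|_{L^2}^2
+\|\Phi[\rho_1]-\Phi[\rho_2]\|_{L^r}^{\max\{r,2\}}
\le\Lambda\|\rho_1-\rho_2\|_{L^p}^{\min\{p,2\}},
\]
where $\Lambda$ depends only on $p$, $r$ and a positive lower bound for
$c_{\rho_1}$ and $c_{\rho_2}$.
\item \textbf{Weak continuity of the energies.} Along any sequence as in (ii),
the functionals
\[
\calP[\rho]:=\frac12\intt|\nabla\Phi[\rho]|^2\dd x,\qquad
\calS[\rho]:=\intt\big(e^{\Phi[\rho]}(\Phi[\rho]-1)+1\big)\dd x
\]
satisfy $\calP[\rho_n]\to\calP[\rho]$ and $\calS[\rho_n]\to\calS[\rho]$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{CKS}. For weakly convergent densities, that
theorem gives weak convergence of the fields and lower semicontinuity of $\calP$
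and $\calS$. The stronger conclusions in (ii) and (v) spare us any proof of
strong compactness for the ion density.
\end{remark}

For the evolution problem, write $L^1_2:=L^1(\Omega,(1+|v|^2)\dd z)$ and assume
\begin{equation}\label{eq:inc}
f_0\in L^1_2\cap L^q(\Omega)\ \text{ with }1<q<\infty,\qquad
f_0\ge0,\qquad \|f_0\|_{L^1}>0 .
\end{equation}
The main result is \cite[Theorem 1.2]{CKS}, with the same notions of solution.
These are recalled in Appendix~\ref{sec:app}.

\begin{theorem}\label{thm:lag}
Under \eqref{eq:inc}, the system \eqref{iVP} has a solution
\[
f\in C([0,\infty);L^1(\Omega))\cap L^\infty([0,\infty);L^1_2\cap L^q(\Omega))
\]
with initial value $f_0$ that is both Lagrangian and renormalized. It has the
following properties.
\begin{enumerate}[(i)]
\item \textbf{Energy inequality.} For every $t\ge0$,
\[
\calE[f_t]:=\frac12\into|v|^2f_t\dd z+\calP[\rho_t]+\calS[\rho_t]\le\calE[f_0].
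\]
\item \textbf{Continuity in time.} We have $E\in C([0,\infty);L^2(\T^d))$, and
$\rho,\,e^{\Phi[\rho]}\in C([0,\infty);L^r(\T^d))$ whenever
\begin{equation}\label{eq:p}
1\le r<p:=\frac{d(q-1)+2q}{d(q-1)+2}.
\end{equation}
\end{enumerate}
\end{theorem}

The proof in \cite{CKS} is Eulerian. Velocity averaging gives compactness of the
densities, and the theory of \cite{DL89} gives a renormalized solution after a
second limit. Trajectories are then recovered from the flow theory of
\cite{ACF15,ACF17} and an extended superposition principle, which has to be
adapted to the torus.

We keep the trajectories throughout. The laws of the approximate characteristics
are tight once a point at infinity is added to the velocity space. Along a
convergent subsequence the densities converge weakly at every time, so
Theorem~\ref{thm:pb} gives strong convergence of the fields and the energy
inequality at every time. A logarithmic estimate shows that the characteristics
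converge until they blow up, and hence that the limit is Lagrangian. Finally, a
comparison of masses shows that $f$ is constant along trajectories. This yields
both renormalization and continuity in $L^1$.

\begin{remark}[Sources of the ideas]
Variational methods are applied to \eqref{eq:pb} in \cite{HKI,GPI,CKS}, after a
splitting that we do not need. Testing with monotone functions of the solution
is classical, see \cite{BS}. From \cite{CKS} we take the use of a bounded
minorant of $\rho$ for (iii), with its level-set estimate, and the energy
argument for (iv). The regularization is that of \cite{Hor,GPI}, and we solve it
along characteristics in the spirit of \cite{Dob}. Tightness through an action
bound is the standard device of \cite[Theorem 8.2.1]{AGS}.

The logarithmic estimate is due to G.~Crippa and C.~De Lellis \cite{CDL}. The
closest construction to ours is \cite{BBC}, which applies such an estimate to
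the classical system for $d\le3$ after excluding blow-up. Maximal regular flows
and their stability come from \cite{ACF15}. Curves passing through infinity, and
the fact that Lagrangian solutions are renormalized, come from \cite{ACF17}. We
prove directly the cases of these results that we need.
\end{remark}

\begin{remark}[Results used without proof]
Apart from textbook measure theory, functional analysis and the
Cauchy--Lipschitz theorem, we use three classical inequalities; see \cite{Ste}
and \cite[Appendix A]{CDL}. Let $\calM$ be the Hardy--Littlewood maximal
operator on $\T^d$, and let $1<p<\infty$. Then
\begin{gather}
\|\nabla^2u\|_{L^p}\le C_{d,p}\|\Delta u\|_{L^p},\qquad
\|\calM g\|_{L^p}\le C_{d,p}\|g\|_{L^p},\label{eq:CZ}\\
|u(x)-u(y)|\le C_d|x-y|\big(\calM|\nabla u|(x)+\calM|\nabla u|(y)\big).
\label{eq:max}
\end{gather}
The last one holds for all $x,y$ if $u\in C^1$, and outside a null set if
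$u\in W^{1,p}$.
\end{remark}

Section~\ref{sec:pb} proves Theorem~\ref{thm:pb}, and Section~\ref{sec:lag}
proves Theorem~\ref{thm:lag}. Appendix~\ref{sec:app} contains the definitions
and the convergence of characteristics, which is independent of the rest.

\section{Analysis of the Electrostatic Potential}\label{sec:pb}

This section is the proof of Theorem~\ref{thm:pb}. All integrals are over $\T^d$.

\subsection{Solvability by direct minimization}

On $W^{1,2}(\T^d)$ consider
\[
\calJ[\phi]:=\frac12\int|\nabla\phi|^2+\int(e^\phi-\rho\phi).
\]
Minimizing $\frac12e^s-\rho s$ over $s\in\R$ gives
\begin{equation}\label{eq:young}
e^s-\rho s\ge\tfrac12e^s-\rho\log(2\rho),
\end{equation}
and $\rho\log(2\rho)\in L^1$ because $p>1$. Thus $\calJ$ is bounded below, and
$\calJ[0]=1$. A minimizing sequence $\phi_k$ therefore has gradients bounded in
$L^2$. Let $a_k$ be the mean of $\phi_k$. By the Poincar\'e inequality and
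Rellich's theorem, along a subsequence $\phi_k-a_k\to w$ weakly in $W^{1,2}$ and
a.e., while $a_k\to a\in[-\infty,\infty]$.

If $a=\pm\infty$, then $e^{\phi_k}-\rho\phi_k\to+\infty$ a.e.\ on $\{\rho>0\}$.
This set has positive measure, so \eqref{eq:young} and Fatou's lemma give
$\calJ[\phi_k]\to\infty$, which is impossible. Hence $a$ is finite. By Fatou's
lemma and weak lower semicontinuity, $\Phi:=w+a$ is a minimizer, and
$e^\Phi\in L^1$ by \eqref{eq:young}. Differentiating $\calJ[\Phi+\ve\zeta]$ at
$\ve=0$, we obtain
\begin{equation}\label{eq:weak}
\int\nabla\Phi\cdot\nabla\zeta+\int e^\Phi\zeta=\int\rho\,\zeta
\qquad\text{for all }\zeta\in W^{1,2}\cap L^\infty .
\end{equation}

The choice $\zeta=1$ gives $\int e^\Phi=m$. For $1<r\le p$, take
$\zeta=e^{(r-1)(\Phi\wedge k)}$. The gradient term is nonnegative, so
\[
\|e^{\Phi\wedge k}\|_{L^r}^r\le\int\rho\,\zeta
\le\|\rho\|_{L^r}\|e^{\Phi\wedge k}\|_{L^r}^{r-1}.
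\]
Letting $k\to\infty$ proves \eqref{eq:Lr}. In particular $e^\Phi\in L^p$, and by
truncation \eqref{eq:weak} holds for all $\zeta\in W^{1,2}\cap L^{p'}$.

\subsection{Comparison principle and lower bound}

Suppose that $\Psi\in W^{1,2}$, $e^\Psi\in L^1$ and $-\Delta\Psi+e^\Psi=g$, where
$g\in L^1$ and $g\le\rho$. By mollification, this equation can be tested against
any function in $W^{1,2}\cap L^\infty$. Use $\zeta=1\wedge(\Psi-\Phi)_+$ and
subtract \eqref{eq:weak}:
\[
\int|\nabla\zeta|^2+\int(e^\Psi-e^\Phi)\zeta\le0 .
\]
Hence $\Psi\le\Phi$. The same argument applies with any solution of
\eqref{eq:pb} in place of $\Phi$, so the solution is unique.

Next, the set $A:=\{\rho\ge m/2\}$ satisfies
$m/2\le\int_A\rho\le M|A|^{1/p'}$. Define
\[
\sigma:=\frac m2\mathbf 1_A,\qquad
\mu:=\int\sigma\ge\frac m2\Big(\frac m{2M}\Big)^{p'},\qquad
\Psi:=G*\sigma-\frac m2\|G\|_{L^1}+\log\mu .
\]
Since $|G*\sigma|\le\frac m2\|G\|_{L^1}$, we have $c_\rho\le e^\Psi\le\mu$.
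Therefore $-\Delta\Psi+e^\Psi=\sigma-\mu+e^\Psi\le\rho$, and comparison gives
$e^\Phi\ge c_\rho$. It follows that $1\le\int e^{|\Phi|}\le K_\rho$. As
$|s|^r\le r^re^{|s|}$, this proves (iii). We may now take $\zeta=\Phi$ in
\eqref{eq:weak}, which gives
$\|\nabla\Phi\|_{L^2}^2\le2M\|\Phi\|_{L^{p'}}\le2p'MK_\rho$ and proves (i).

\subsection{Strong and weak stability}

Let $\Phi_i=\Phi[\rho_i]$ and $u=\Phi_1-\Phi_2$. Testing both equations with $u$
yields
\[
D:=\int(\rho_1-\rho_2)u=\int|\nabla u|^2+\int(e^{\Phi_1}-e^{\Phi_2})u .
\]
By (iii), the last integrand is at least
$\min\{c_{\rho_1},c_{\rho_2}\}\,|u|(e^{|u|}-1)$. Consequently
\begin{equation}\label{eq:coer}
\|\nabla u\|_{L^2}^2+\|u\|_{L^r}^r\le C_rD\qquad(2\le r<\infty),
\end{equation}
where $C_r$ depends only on $r$ and a lower bound for $c_{\rho_1},c_{\rho_2}$.
Put $a=\min\{p,2\}$, so that $a'\ge2$. Then
\[
D\le\|\rho_1-\rho_2\|_{L^a}\|u\|_{L^{a'}}
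\le\|\rho_1-\rho_2\|_{L^p}(C_{a'}D)^{1/a'},
\]
whence $D\le C\|\rho_1-\rho_2\|_{L^p}^a$. This proves (iv) for $r\ge2$. For $r<2$
use $\|u\|_{L^r}\le\|u\|_{L^2}$.

Now let $\rho_n\weakto\rho$ as in (ii). The masses converge to $m>0$ and the
$L^p$ norms are bounded, so $\inf_nc_{\rho_n}>0$. By (i) and (iii), the sequence
$u_n:=\Phi[\rho_n]-\Phi[\rho]$ is bounded in $W^{1,2}$ and in every $L^r$,
$r<\infty$. By Rellich's theorem and interpolation it is relatively compact in
$L^{p'}$. Therefore
\[
\int(\rho_n-\rho)u_n\to0,
\]
and \eqref{eq:coer} shows that $u_n\to0$ in $W^{1,2}$ and in every $L^r$,
$r<\infty$. The functions $e^{\Phi[\rho_n]}$ thus converge to $e^{\Phi[\rho]}$ in
measure. They are bounded in $L^p$ by \eqref{eq:Lr}, which gives the rest of (ii).

\subsection{The energy functionals}

Assertion (v) follows from (ii): in $\calS$, the factor $e^{\Phi[\rho_n]}$
converges weakly in $L^p$ and the factor $\Phi[\rho_n]-1$ strongly in $L^{p'}$.
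Theorem~\ref{thm:pb} is proved. \qed

\medskip
We shall need one more property of $\calW:=\calP+\calS$. The functions
$\frac12|\xi|^2$ and $y\log y-y+1$ are nonnegative and convex. Hence
$\calP,\calS\ge0$ and
\[
\calW[\rho_2]-\calW[\rho_1]\ge
\int\nabla\Phi_1\cdot\nabla(\Phi_2-\Phi_1)+\int\Phi_1(e^{\Phi_2}-e^{\Phi_1}).
\]
Using \eqref{eq:weak} on the right, and then exchanging the indices, we find
\begin{equation}\label{eq:dW}
\int\Phi_1(\rho_2-\rho_1)\le\calW[\rho_2]-\calW[\rho_1]
\le\int\Phi_2(\rho_2-\rho_1).
\end{equation}

\section{Construction of Lagrangian Solutions}\label{sec:lag}

From now on $f_0$ satisfies \eqref{eq:inc}, $m:=\|f_0\|_{L^1}$, and $p$ is given
by \eqref{eq:p}. For $g\ge0$ on $\Omega$ and $R>0$,
\[
\int_{\R^d} g\dd v\le CR^{d/q'}\|g(x,\cdot)\|_{L^q}
+R^{-2}\int_{\R^d}|v|^2g\dd v .
\]
Optimizing in $R$ and applying H\"older's inequality in $x$ gives the usual bound
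\begin{equation}\label{eq:interp}
\Big\|\int_{\R^d} g\dd v\Big\|_{L^p}
\le C\|g\|_{L^q}^{\alpha}\,\big\||v|^2g\big\|_{L^1}^{1-\alpha},
\qquad\alpha=\frac2{2+d/q'} .
\end{equation}
In particular $\rho_0\in L^p_+$ and $\calE[f_0]<\infty$.

\subsection{Regularized characteristics and uniform bounds}

Let $(\chi_n)$ be a smooth, even, nonnegative approximate identity on $\T^d$.
For a field $E^n\in C([0,\infty);C^2(\T^d))$, let $Z^n(t,s,z)=(X^n,V^n)(t,s,z)$
be the classical flow of $(v,E^n_t(x))$ with $Z^n(s,s,z)=z$. It preserves
Lebesgue measure. We set
\[
f^n_t:=f_0\circ Z^n(0,t,\cdot),\qquad
\sigma^n_t:=\chi_n*\int_{\R^d}f^n_t\dd v .
\]

\begin{lemma}\label{lem:reg}
For each $n$, the field $E^n$ can be chosen so that
$E^n_t=-\chi_n*\nabla\Phi[\sigma^n_t]$ and
\begin{equation}\label{eq:cons}
\frac12\into|v|^2f^n_t\dd z+\calW[\sigma^n_t]
=\frac12\into|v|^2f_0\dd z+\calW[\chi_n*\rho_0]\qquad(t\ge0).
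\end{equation}
\end{lemma}

\begin{proof}
For $Y$ in the Hilbert space $H:=L^2(f_0\dd z;\R^d)$, define
\[
\sigma[Y](y):=\into\chi_n(y-Y(z))f_0(z)\dd z,\qquad
F[Y]:=-\chi_n*\nabla\Phi[\sigma[Y]] .
\]
The densities $\sigma[Y]$ have mass $m$, and $Y\mapsto\sigma[Y]$ is bounded and
Lipschitz from $H$ to $L^2(\T^d)$. By Theorem~\ref{thm:pb}(iv) with exponent $2$,
the map $F:H\to C^2(\T^d)$ is bounded and Lipschitz. Hence
$Y\mapsto F[Y]\circ Y$ is Lipschitz on $H$, and
\[
\ddot Y_t=F[Y_t]\circ Y_t,\qquad Y_0(x,v)=x\in[0,1)^d,\qquad\dot Y_0(x,v)=v
\]
has a global solution. Put $E^n_t:=F[Y_t]$. Both $Y_t$ and the lift of
$X^n(t,0,\cdot)$ to $\R^d$ solve $\ddot Y=E^n_t\circ Y$ in $H$ with the same
data. They therefore coincide, and $\sigma[Y_t]=\sigma^n_t$.

As maps into $L^2$, $t\mapsto\sigma^n_t$ is $C^1$ and $t\mapsto\Phi[\sigma^n_t]$
is continuous. By \eqref{eq:dW} and the evenness of $\chi_n$,
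\[
\ddt\calW[\sigma^n_t]=\intt\Phi[\sigma^n_t]\,\p_t\sigma^n_t\dd x
=-\into E^n_t(Y_t)\cdot\dot Y_t\,f_0\dd z=-\ddt\frac12\|\dot Y_t\|_H^2 .
\]
This is \eqref{eq:cons}.
\end{proof}

The right side of \eqref{eq:cons} tends to $\calE[f_0]$ by
Theorem~\ref{thm:pb}(v), and $\|f^n_t\|_{L^q}=\|f_0\|_{L^q}$. Using
\eqref{eq:cons}, then \eqref{eq:interp}, and then \eqref{eq:Lr} with
\eqref{eq:CZ}, we obtain
\begin{equation}\label{eq:unif}
\sup_{n,t}\Big(\into|v|^2f^n_t\dd z+\|E^n_t\|_{L^2}
+\|\sigma^n_t\|_{L^p}+\|\nabla E^n_t\|_{L^p}\Big)<\infty .
\end{equation}

\subsection{Passing to the limit in the space of curves}

Let $\mathring\R^d=\R^d\cup\{\infty\}$ be the one-point compactification. We give
\[
\Gamma:=C([0,\infty);\T^d\times\mathring\R^d)
\]
the topology of locally uniform convergence, and write $e_t(\gamma)=\gamma_t$.
Let $\bfeta^n$ be the image of $f_0\dd z$ under $z\mapsto Z^n(\cdot,0,z)\in\Gamma$.
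Then $(e_t)_\#\bfeta^n=f^n_t\dd z$.

\begin{lemma}\label{lem:limit}
A subsequence of $(\bfeta^n)$ converges narrowly to a measure $\bfeta$ on
$\Gamma$. For every $t\ge0$ we have $(e_t)_\#\bfeta=f_t\dd z$, where
$\|f_t\|_{L^1}=m$, $\|f_t\|_{L^q}\le\|f_0\|_{L^q}$ and
$\calE[f_t]\le\calE[f_0]$. Along the same subsequence, for every $t\ge0$,
\[
f^n_t\weakto f_t\ \text{ in }L^q(\Omega),\qquad
E^n_t\to E_t:=-\nabla\Phi[\rho_t]\ \text{ in }L^2(\T^d).
\]
\end{lemma}

\begin{proof}
The map $\psi(v):=e^{-|v|^2}(1,v)$, with $\psi(\infty):=0$, embeds
$\mathring\R^d$ in $\R^{d+1}$. Define the action of the curve $Z^n(\cdot,0,z)$ by
\[
a_n(z):=\int_0^\infty e^{-t}\big(|\p_tX^n|^2+|\p_t\psi(V^n)|^2\big)(t,0,z)\dd t .
\]
By the Arzel\`a--Ascoli theorem, all curves of action at most $L$ lie in one
compact subset of $\Gamma$. We integrate the first term against $f_0\dd z$ and
the second against $\mathrm dz$. By \eqref{eq:unif},
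\[
\into a_n\,(1\wedge f_0)\dd z\le\sup_t\Big(\into|v|^2f^n_t\dd z
+\|\nabla\psi\|_{L^2(\R^d)}^2\|E^n_t\|_{L^2}^2\Big)\le C .
\]
Thus $\int_{\{a_n>L\}}f_0\le\int_{\{f_0>k\}}f_0+Ck/L$ for all $k\ge1$. So
$(\bfeta^n)$ is tight, and Prokhorov's theorem provides $\bfeta$.

Fix $t$. The measures $f^n_t\dd z$ converge narrowly to $(e_t)_\#\bfeta$ on
$\T^d\times\mathring\R^d$. The function $|v|^2$, set equal to $+\infty$ at
$v=\infty$, is lower semicontinuous, so
\begin{equation}\label{eq:kin}
\int|v|^2\dd(e_t)_\#\bfeta\le\liminf_n\into|v|^2f^n_t\dd z<\infty .
\end{equation}
Hence $(e_t)_\#\bfeta$ is concentrated on $\Omega$. By the $L^q$ bound it has a
density $f_t$, and $f^n_t\weakto f_t$ in $L^q$. The spatial marginals also
converge narrowly, so $\sigma^n_t\weakto\rho_t$ in $L^p$ by \eqref{eq:unif}.
Theorem~\ref{thm:pb}(ii) and (v) now give $E^n_t\to E_t$ in $L^2$ and
$\calW[\sigma^n_t]\to\calW[\rho_t]$. The energy inequality follows from
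\eqref{eq:cons} and \eqref{eq:kin}.
\end{proof}

Since the curves are continuous, $t\mapsto f_t\dd z$ is narrowly continuous. By
the uniform bounds, $f_t$ is weakly continuous in $L^r$ for $1<r\le q$, and
$\rho_t$ is weakly continuous in $L^p$. Theorem~\ref{thm:pb}(ii) then gives the
continuity of $E_t$ and $e^{\Phi[\rho_t]}$ asserted in Theorem~\ref{thm:lag}.
We fix jointly Borel versions of $f$ and $E$ that represent $f_t$ and $E_t$ for
every $t$. For example, take the limit of the averages over balls of radius
$1/j$ where it exists and is finite, and zero elsewhere.

\subsection{Proof of Theorem \ref{thm:lag}}

It remains to show that $f$ is Lagrangian and renormalized, and that $f_t$ and
$\rho_t$ are strongly continuous. By \eqref{eq:unif}, Lemma~\ref{lem:limit} and
dominated convergence in time, the fields $E^n$ satisfy the hypotheses of
Proposition~\ref{prop:flow}. For each $s\ge0$, it gives a maximal regular flow
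$Z(\cdot,s,z)$ of $\bfb_t=(v,E_t(x))$, defined on intervals $I_s(z)$, with
compression constant $1$.

\subsubsection{The solution is Lagrangian}

Fix $s\ge0$. We must show that
\begin{equation}\label{eq:transp}
\gamma=Z(\cdot,s,\gamma_s)\ \text{ on }I_s(\gamma_s)
\qquad\text{for $\bfeta$-a.e.\ }\gamma .
\end{equation}
Pass to the subsequence given by Proposition~\ref{prop:flow}; this does not
change $\bfeta$. Let $J\ni s$ be a compact interval with rational endpoints. By
Egorov's theorem, $\{z:J\subset I_s(z)\}$ is, up to a null set, a countable union
of compact sets $Q$ such that $Z^n(\cdot,s,\cdot)\to Z(\cdot,s,\cdot)$ uniformly
on $J\times Q$. The limit is continuous there, so for $\ve>0$ the set
\[
F_\ve:=\big\{\gamma\in\Gamma:\ \gamma_s\in Q,\ \
|\gamma_t-Z(t,s,\gamma_s)|\le\ve\ \text{ for all }t\in J\big\}
\]
is closed. For large $n$ it contains every characteristic of $E^n$ that lies in
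$Q$ at time $s$. Hence
\[
\bfeta(F_\ve)\ge\limsup_n\bfeta^n(F_\ve)=\lim_n\int_Qf^n_s\dd z
=\int_Qf_s\dd z=\bfeta\{\gamma_s\in Q\}.
\]
Letting $\ve\to0$, we see that almost every curve with $\gamma_s\in Q$ follows
the flow on $J$. There are countably many pairs $(J,Q)$, so \eqref{eq:transp}
holds.

\subsubsection{The density is constant along trajectories}

Call the connected components of $\{t:\gamma_t\in\Omega\}$ the
\emph{excursions} of $\gamma$. The flow blows up at any finite endpoint not
belonging to its interval. So \eqref{eq:transp} implies that, for almost every
$\gamma$, the excursion containing $s$ is exactly $I_s(\gamma_s)$. Let
$\Gamma_{s,t}$ be the set of curves for which $s$ and $t$ belong to the same
excursion. We claim that, for all $s,t\ge0$,
\begin{equation}\label{eq:const}
f_t(\gamma_t)=f_s(\gamma_s)\qquad\text{for $\bfeta$-a.e.\ }\gamma\in\Gamma_{s,t}.
\end{equation}
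For $\lambda>0$, consider
\begin{align*}
S&:=\{z:\ s\in I_t(z),\ \ f_s(Z(s,t,z))\le\lambda<f_t(z)\},\\
S'&:=\{z:\ t\in I_s(z),\ \ Z(t,s,z)\in S,\ \ f_s(z)\le\lambda\}.
\end{align*}
By \eqref{eq:transp} at the times $t$ and $s$, almost every curve with
$\gamma_t\in S$ has $\gamma_s\in S'$. The compression bound gives $|S'|\le|S|$.
Thus
\[
\int_Sf_t\dd z\le\int_{S'}f_s\dd z\le\lambda|S| .
\]
But $f_t>\lambda$ on $S$ and $|S|\le m/\lambda<\infty$, so $|S|=0$. Taking all
rational $\lambda>0$ yields $f_t(\gamma_t)\le f_s(\gamma_s)$ a.e.\ on
$\Gamma_{s,t}$. Exchanging $s$ and $t$ proves \eqref{eq:const}.

\subsubsection{The solution is renormalized}

Apply \eqref{eq:transp} and \eqref{eq:const} for all rational $s\ge0$, and use
Fubini's theorem. For almost every $\gamma$, on each excursion, $\gamma$ is an
integral curve of $\bfb$ and $f_t(\gamma_t)$ equals a constant for a.e.\ $t$. On
the excursion containing $0$, this constant is $f_0(\gamma_0)$.

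Let $\beta\in C^1\cap L^\infty(\R)$ and $\phi\in C^1_c([0,\infty)\times\Omega)$.
Since $\bfb$ is divergence free, \eqref{eq:ren} holds for constant $\beta$, and
we may assume $\beta(0)=0$. Write $\beta(y)=y\theta(y)$ with $\theta$ bounded and
continuous. Then
\begin{align*}
\int_0^\infty\!\!\into\beta(f_t)(\p_t\phi+\bfb_t\cdot\nabla\phi)\dd z\dd t
&=\int_\Gamma\int_{\{t:\gamma_t\in\Omega\}}\theta(f_t(\gamma_t))\,
  \ddt\phi(t,\gamma_t)\dd t\dd\bfeta\\
&=-\int_\Gamma\theta(f_0(\gamma_0))\phi(0,\gamma_0)\dd\bfeta
 =-\into\beta(f_0)\phi(0,\cdot)\dd z .
\end{align*}
The integrals converge absolutely because $\beta$ is bounded and $\bfb$ is
locally integrable. For the second equality, note that $\phi(t,\gamma_t)$ has
compact support in each excursion, so only the excursion containing $0$
contributes. Thus $f$ is renormalized.

\subsubsection{Continuity of $f_t$ and $\rho_t$}

Put $a=(1+q)/2$. Then
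$\|f_t\|_{L^a}^a=\int_\Gamma f_t(\gamma_t)^{a-1}\dd\bfeta$, and the square of
this integrand has integral $\|f_t\|_{L^q}^q$. By \eqref{eq:const} and the
Cauchy--Schwarz inequality,
\[
\big|\|f_t\|_{L^a}^a-\|f_s\|_{L^a}^a\big|
\le2\|f_0\|_{L^q}^{q/2}\,\bfeta(\Gamma\setminus\Gamma_{s,t})^{1/2}.
\]
The right side vanishes as $t\to s$, since almost every curve lies in $\Omega$ at
time $s$ and hence at nearby times. Weak continuity and the uniform convexity of
$L^a$ give $f_t\to f_s$ in $L^a$. The bound on the kinetic energy controls large
velocities, so $f_t\to f_s$ in $L^1(\Omega)$ as well. Therefore $\rho_t$ is
continuous in $L^1$. Being bounded in $L^p$, it is continuous in $L^r$ for
$1\le r<p$. Theorem~\ref{thm:lag} is proved. \qed

\appendix
\section{Renormalized Solutions, Lagrangian Solutions and Flows}\label{sec:app}

Let $E$ be a Borel field that is integrable on $(0,T)\times\T^d$ for every $T$,
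and let $\bfb_t(x,v)=(v,E_t(x))$.

\subsection{Notions of solution}

The following definitions concern $\p_tf+\bfb\cdot\nabla f=0$. For the system
\eqref{iVP} they are applied with $E_t=-\nabla\Phi[\rho_t]$.

\begin{definition}[Renormalized solution]
We call $f$ a renormalized solution with datum $f_0$ if, for all
$\beta\in C^1\cap L^\infty(\R)$ and $\phi\in C^1_c([0,\infty)\times\Omega)$,
\begin{equation}\label{eq:ren}
\int_0^\infty\!\!\into\beta(f_t)(\p_t\phi+\bfb_t\cdot\nabla\phi)\dd z\dd t
+\into\beta(f_0)\phi(0,\cdot)\dd z=0 .
\end{equation}
\end{definition}

\begin{definition}[Maximal regular flow]\label{def:flow}
A maximal regular flow starting at $s\ge0$ assigns to a.e.\ $z\in\Omega$, in a
Borel way, a relatively open interval $I_s(z)\subset[0,\infty)$ containing $s$
and a curve $Z(\cdot,s,z)=(X,V):I_s(z)\to\Omega$, subject to three conditions.
\begin{enumerate}[(a)]
\item The curve is locally absolutely continuous, $\p_tZ=\bfb_t(Z)$ a.e., and
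$Z(s,s,z)=z$.
\item There is a \emph{compression constant} $C$ such that
$|\{z:t\in I_s(z),\ Z(t,s,z)\in S\}|\le C|S|$ for all $t\ge0$ and all Borel sets
$S\subset\Omega$.
\item If $\tau\notin I_s(z)$ is a finite endpoint of $I_s(z)$, then
$|V|\to\infty$ as $t\to\tau$.
\end{enumerate}
\end{definition}

\begin{definition}[Lagrangian solution]
Suppose that $\bfb$ has a maximal regular flow starting at each $s\ge0$. A weakly
continuous family $f_t\ge0$ in $L^1(\Omega)$ is a Lagrangian solution if some
finite measure $\bfeta$ on $\Gamma$ satisfies $(e_t)_\#\bfeta=f_t\dd z$ for every
$t\ge0$ and \eqref{eq:transp} for every $s\ge0$.
\end{definition}

Restricting to any $[0,T]$ gives the definitions of \cite[Appendix A]{CKS}, which
follow \cite{ACF17}. The times $T^\pm_{s,\mathbf X}(z)$ used there are the
endpoints of $I_s(z)\cap[0,T]$.

\subsection{Convergence of characteristics}

\begin{proposition}\label{prop:flow}
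Let $p>1$, and let $E^n\in C([0,\infty);C^2(\T^d))$ satisfy
\[
\sup_{n,t}\|\nabla E^n_t\|_{L^p}<\infty,\qquad
E^n\to E\ \text{ in }L^1((0,T)\times\T^d)\ \text{ for every }T .
\]
Let $Z^n$ be the flow of $(v,E^n_t(x))$, and fix $s\ge0$. Then $\bfb$ has a
maximal regular flow $Z$ starting at $s$, with compression constant $1$. Along a
subsequence, $Z^n(\cdot,s,z)\to Z(\cdot,s,z)$ locally uniformly on $I_s(z)$ for
a.e.\ $z$.
\end{proposition}

\begin{proof}
Write $Z^n_t=Z^n(t,s,z)$ and $\Omega_R=\T^d\times B_R$, and let $\|\cdot\|_R$ be
the norm of $L^1((0,R)\times\T^d)$.

\step{Step I: The logarithmic estimate}
For $R>s$ and $z\in\Omega_R$, let $I^n_R(z)$ be the component of
$\{t\in[0,R):|V^n_t|<R\}$ that contains $s$. Set
\[
h_t:=1\wedge|Z^n_t-Z^l_t|,\qquad D^{n,l}_R(z):=\sup_{t\in I^n_R(z)}h_t,\qquad
g^n_t:=1+C_d\,\calM|\nabla E^n_t| .
\]
By \eqref{eq:CZ}, $\|g^n\|_R$ is bounded in $n$. For $\delta>0$ and a.e.\ $t$,
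\eqref{eq:max} gives
\[
\Big|\ddt\log\Big(1+\frac{h_t}\delta\Big)\Big|
\le g^n_t(X^n_t)+g^n_t(X^l_t)+\frac1\delta|E^n_t-E^l_t|(X^l_t).
\]
The left side vanishes a.e.\ on $\{h_t=1\}$. At all other times in $I^n_R(z)$,
both $Z^n_t$ and $Z^l_t$ lie in $\Omega_{R+1}$. We integrate over these times and
over $z$. Since $h_s=0$ and both flows preserve measure,
\[
\int_{\Omega_R}\log\Big(1+\frac{D^{n,l}_R}\delta\Big)\dd z
\le|B_{R+1}|\Big(2\|g^n\|_R+\frac1\delta\|E^n-E^l\|_R\Big).
\]
Hence
$\limsup_{n,l\to\infty}|\{D^{n,l}_R>\ve\}|\le C_R/\log(1+\ve/\delta)$ for every
$\ve>0$. Letting $\delta\to0$ shows that $D^{n,l}_R\to0$ in measure on $\Omega_R$.

\step{Step II: The limit and its compression}
Choose a subsequence, relabelled by $k$, such that
\[
|\{z\in\Omega_k:D^{k,k+1}_k(z)>2^{-k}\}|\le2^{-k}\qquad(k>s).
\]
By the Borel--Cantelli lemma, for a.e.\ $z$ there is $k(z)$ such that
\[
|Z^{k+1}_t-Z^k_t|\le2^{-k}\qquad\text{for all }k\ge k(z)\text{ and }t\in I^k_k(z).
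\]
In particular $I^k_k(z)\subset I^{k+1}_{k+1}(z)$ for these $k$. Thus $Z^k_t$
converges locally uniformly on $I_s(z):=\bigcup_{k\ge k(z)}I^k_k(z)$ to a curve
$Z_t=(X_t,V_t)$, and
\begin{equation}\label{eq:close}
|Z_t-Z^k_t|\le1\qquad\text{for }k\ge k(z)\text{ and }t\in I^k_k(z).
\end{equation}
These objects are Borel, being limits of Borel ones. If $S$ is open,
$t\in I_s(z)$ and $Z_t\in S$, then $Z^k_t\in S$ for all large $k$. Fatou's lemma
gives (b) with $C=1$ for open sets, and outer regularity extends it to Borel sets.

\step{Step III: The differential equation}
The set
\[
A_R:=\{(t,z):\ t\in I_s(z),\ t<R,\ \sup\nolimits_k|V^k_t|<R\}
\]
has measure at most $R|B_R|$. For any continuous field $F$ on $[0,R]\times\T^d$,
property (b) for $Z^k$ and $Z$ gives
\[
\iint_{A_R}|E^k_t(X^k_t)-E_t(X_t)|
\le|B_R|\big(\|E^k-F\|_R+\|E-F\|_R\big)+\iint_{A_R}|F_t(X^k_t)-F_t(X_t)| .
\]
The last term tends to zero by dominated convergence. Since $\|E-F\|_R$ can be
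made arbitrarily small, the left side tends to zero. For each compact
$J\subset I_s(z)$, the set $J\times\{z\}$ lies in some $A_R$. So along a further
diagonal subsequence, $E^k_t(X^k_t)\to E_t(X_t)$ in $L^1_{\rm loc}(I_s(z))$ for
a.e.\ $z$. Passing to the limit in the integral equation for $Z^k$ proves (a).

\step{Step IV: Blow-up at the endpoints}
By (a) and (b), for every $R$,
\[
\into\int_{I_s(z)\cap[0,R]}\big|\p_te^{-|V_t|^2}\big|\dd t\dd z
\le\big\|\nabla e^{-|v|^2}\big\|_{L^1(\R^d)}\|E\|_R<\infty .
\]
Hence, for a.e.\ $z$, the function $e^{-|V_t|^2}$ has a limit at each finite
endpoint $\tau$ of $I_s(z)$. Suppose that $\tau\notin I_s(z)$. For all large $k$,
the speed $|V^k_t|$ then equals $k$ at the corresponding endpoint of $I^k_k(z)$.
By \eqref{eq:close}, $V_t$ is unbounded between $s$ and $\tau$. The limit must
therefore be zero, which is (c).
\end{proof}

\begin{remark}
If $E\in L^\infty_tW^{1,p}_x$, as in Theorem~\ref{thm:lag}, the flow is also
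unique. Indeed, by (b), Step I applies to any two maximal regular flows of $\bfb$
on the intersection of their intervals, with no term in $1/\delta$. For a.e.\ $z$
the two curves agree there, and (c) forces the intervals to coincide.
\end{remark}

\end{document}
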